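# A one-function normal form for divergence-free vector fields and volume-preserving maps in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a divergence-free vector field on $\mathbb R^n$ whose linearization is a single nilpotent Jordan block can be transformed, to all orders and preserving volume, into the scalar equation $x^{(n)}=p(x,\dot x,\dots,x^{(n-2)})$. Dullin and Meiss proved this for $n=3$ and conjectured it for larger $n$. The result extends to every linear part with one Jordan block per eigenvalue, to unfoldings, and, under a condition on roots of unity, to volume-preserving maps. For a single nilpotent or unipotent block we determine exactly when the normal form has redundant terms, and show that analytic systems have a Gevrey normalization with an exponentially small remainder. For maps, convergence can fail in every dimension.

## 1. Introduction

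A vector field $v$ on $\mathbb R^n$ generates a volume-preserving flow exactly when $\nabla\cdot v=0$, and we call a diffeomorphism $f$ volume preserving when $\det Df=1$. Such systems describe tracers in incompressible fluids and the lines of magnetic fields. Their local bifurcations are organized by equilibria and fixed points with multiple eigenvalues, and the study of these begins with a normal form.

Suppose the origin is an equilibrium or fixed point with linear part $A$, and let $V_d$ be the space of divergence-free polynomial vector fields that are homogeneous of degree $d$. A volume-preserving transformation $x+U(x)+\cdots$, with $U\in V_d$, changes the terms of degree $d$ by

$$\operatorname{ad}_AU=DU\,Ax-AU\quad\text{(flows)},\qquad A^{-1}U(Ax)-U\quad\text{(maps)}.\tag{1}$$

To choose a normal form is to choose a complement to the range of these homological operators. We are mainly interested in the nilpotent Jordan block $A=N$, where $N_{i,i+1}=1$ and all other entries vanish, and for maps in $A=J=I+N$.

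The standard complements come from an inner product [ETBCI87, Bel02] or from representations of $\mathfrak{sl}(2)$ [CS86]. Their description is a problem in invariant theory that grows rapidly with $n$. Without the volume constraint, the nonlinear terms can be collected in the last component [ETBCI87, Mur03]; see also [SZ08]. However, this simplification does not commute with the restriction to $V_d$ [DM08].

For $n=3$, Dullin and Meiss [DM08] showed that the fields $\hat e_3\,p(x_1,x_2)$ are nevertheless a complement in $V_d$. Their proof uses the explicit kernel of $\operatorname{ad}_{N^*}$. From a table of dimensions they conjectured that

$$S_d=\{\hat e_n\,p(x_1,\dots,x_{n-1}):\ p\text{ homogeneous of degree }d\}$$

contains a complement for every $n$, and suggested that it is strictly larger than a complement in all degrees when $n>5$. Later work classified a completely integrable family in dimension three [GMS17]. We know of no earlier proof for $n>3$.

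In this paper we prove both statements, and we do not need $A$ to be nilpotent for the first. Call $A$ *Hessenberg* if $A_{i,i+1}=1$ and $A_{ij}=0$ for $j>i+1$. Examples are $N$, $J$ and companion matrices. Thus every matrix with one Jordan block per eigenvalue is similar to a Hessenberg matrix. Throughout, $n\ge2$, and $O(k)$ denotes terms of degree at least $k$.

**Theorem 1.** *Let $v$ be a smooth divergence-free vector field on $\mathbb R^n$ with $v(0)=0$ and $Dv(0)=A$ Hessenberg. A smooth, volume-preserving, near-identity transformation takes $v$ to*

$$Ax+\hat e_n\,p(x_1,\dots,x_{n-1}),\qquad p=O(2),\tag{2}$$

*up to a remainder that is flat at the origin.*

For maps we need a condition on the multipliers:

> (∗) $A$ has an eigenvalue $\lambda$ whose multiplicity exceeds that of every other eigenvalue of the form $\zeta\lambda$, with $\zeta$ a root of unity.

This holds for $J$ and for generic $A$. It cannot simply be dropped (Remark 2).

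**Theorem 2.** *Let $f$ be a smooth volume-preserving map with $f(0)=0$, and suppose $Df(0)=A$ is Hessenberg and satisfies (∗). A smooth, volume-preserving, near-identity transformation takes $f$ to*

$$A\big(x+\hat e_n\,p(x_1,\dots,x_{n-1})\big),\qquad p=O(2),\tag{3}$$

*up to a flat remainder. Every truncation of (3) preserves volume exactly and has a polynomial inverse of the same degree.*

Thus a single generalized Hénon map, of the type studied in [LM98], represents the whole Taylor series. Both results persist in families.

**Theorem 3.** *Let a smooth family of divergence-free fields or volume-preserving maps, with parameter $\mu$, satisfy the hypotheses of Theorem 1 or 2 at $\mu=0$. A smooth family of volume-preserving transformations takes it to (2) or (3), up to a remainder flat in $(x,\mu)$, where now*

$$p=\epsilon(\mu)+\nu_1(\mu)x_1+\dots+\nu_{n-1}(\mu)x_{n-1}+O(|x|^2),\qquad \epsilon(0)=\nu_j(0)=0 .$$

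To count redundant terms, define the *weight* of a monomial $x^m$ to be $\sum_j(j-1)m_j$.

**Theorem 4.** *Let $A=N$ for flows or $A=J$ for maps, and let $d\ge2$. Then $V_d$ is the sum of $S_d$ and the range of the homological operator on $V_d$. The sum is direct if and only if $(n-3)d<n$. The codimension of the range is the number of monomials of degree $d$ in $x_1,\dots,x_{n-1}$ whose weight $w$ satisfies*

$$w_*-n-d<w\le w_*,\qquad w_*=\big\lfloor\tfrac12((n-1)d+n)\big\rfloor .$$

Finally we consider convergence, which [DM08] does not address.

**Theorem 5.** *Let the system be analytic, with $A=N$ for flows or $A=J$ for maps.*

*(a) There is a $\sigma$, depending only on $n$, such that the formal transformation and $p$ can be chosen with coefficients of degree $d$ bounded by $R^d(d!)^\sigma$ for some $R$. There is a $c>0$ such that, for each small $r$, an analytic volume-preserving transformation gives (2) or (3) with $p$ a polynomial and a remainder at most $\exp(-cr^{-1/\sigma})$ on $|x|\le r$.*

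*(b) For every $n\ge2$ there is an analytic volume-preserving map with linear part $J$ for which every formal volume-preserving, near-identity transformation to the form (3) diverges.*

For the inner-product normal form of a nilpotent vector field, estimates like (a) hold with $\sigma=1$ [IL05, LS10, BV12]. Those estimates concern a different complement, and we have not optimized our $\sigma$.

Our proofs avoid the kernel of $\operatorname{ad}_{N^*}$ altogether. We use the successive derivatives, or delays, of one function as coordinates, a classical device in control theory and time series analysis [GB81, Tak81]. The new point is that this function can be chosen so that the coordinates preserve volume.

## 2. Coordinates from a single function

If $A$ is Hessenberg, the rows $\hat e_1^TA^{j-1}$, $1\le j\le n$, form a lower triangular matrix with unit diagonal. This change of coordinates fixes $\hat e_n$, preserves the forms (2) and (3), and turns $A$ into a companion matrix. So we may assume that

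$$(Ax)_j=x_{j+1}\quad(j<n),\qquad (Ax)_n=\sum_{j=1}^na_jx_j ,$$

with characteristic polynomial $\chi(t)=t^n-\sum_ja_jt^{j-1}$.

Let $Tu=v\cdot\nabla u$ for a flow and $Tu=u\circ f$ for a map, and let $T_A$ be the same operator for the linearized system. For a formal series $h=x_1+O(2)$ define

$$\psi_h=(h,Th,\dots,T^{n-1}h)=x+O(2),\qquad W(h)=\det D\psi_h .$$

Write $\Sigma_p(x)=x+\hat e_np(x_1,\dots,x_{n-1})$, so that (3) is $A\circ\Sigma_p$.

**Lemma 6.** *If $W(h)=1$, then $\psi_h$ takes $v$ to the form (2), and $A\circ\psi_h\circ f^{-1}$ takes $f$ to the form (3). Conversely, the first component of any formal volume-preserving, near-identity transformation of $f$ to (3) satisfies $W(h)=1$.*

*Proof.* In the coordinates $\psi_h$ the first $n-1$ components of the system are $x_2,\dots,x_n$. It is therefore $Ax+\hat e_nF(x)$ with $F=O(2)$, and it still preserves volume. For a flow, this gives $\partial_nF=0$.

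For a map, composition on the right with $A^{-1}$ gives $x+\hat e_nF(A^{-1}x)$, which has Jacobian one. Hence $p=F\circ A^{-1}$ is independent of $x_n$, and $\psi_h\circ f=\Sigma_p\circ A\circ\psi_h$. So $\Sigma_p^{-1}\circ\psi_h=A\circ\psi_h\circ f^{-1}$ conjugates $f$ to $A\circ\Sigma_p$.

Conversely, if $\Psi$ conjugates $f$ to $A\circ\Sigma_p$, then $\Sigma_p\circ\Psi$ conjugates it to $\Sigma_p\circ A$. This forces $\Sigma_p\circ\Psi=\psi_h$ with $h=\Psi_1$. ∎

Let $P_d$ be the space of homogeneous scalar polynomials of degree $d$. The linearization of $W$ is

$$\mathcal L=\sum_{j=1}^n\partial_j\,T_A^{\,j-1}:\ P_{d+1}\to P_d .\tag{4}$$

**Lemma 7.** *If $\mathcal L$ is onto for every $d$, then $W(h)=1$ has a formal solution, and the system has the normal form of Theorem 1 or 2. If the nonlinear terms of the system are $O(d)$, the transformation can be taken to be $x+O(d)$.*

*Proof.* Start with $h=x_1$, and suppose inductively that $W(h)=1+g+O(k+1)$ with $g\in P_k$, $k\ge1$. For $u\in P_{k+1}$ we have $T^{j-1}u=T_A^{j-1}u+O(k+2)$. Since $D\psi_h=I+O(1)$,

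$$W(h+u)=1+g+\mathcal Lu+O(k+1).$$

Choose $\mathcal Lu=-g$, with $u=0$ when $g=0$, and continue. If the nonlinear terms are $O(d)$, the first correction has degree at least $d$. Lemma 6 now gives a formal transformation.

By Borel's lemma this transformation is the Taylor series of a smooth map $\psi$, and $p$ is the Taylor series of a smooth function. Put

$$\vartheta(x)=\Big(\int_0^{x_1}\det D\psi(t,x_2,\dots,x_n)\,dt,\ x_2,\dots,x_n\Big).\tag{5}$$

Then $\det D\vartheta=\det D\psi$, and $\vartheta-\mathrm{id}$ is flat. So $\psi\circ\vartheta^{-1}$ preserves volume and has the same Taylor series as $\psi$. ∎

## 3. Divergence-free vector fields

In this section we prove Theorem 1 by computing $\mathcal L$ on powers of linear forms, which span $P_d$. We use complex coefficients; this does not change the rank of $\mathcal L$.

For a row vector $\eta\in\mathbb C^n$, let $\eta(s)=\eta e^{sA}$ and $q(s)=\eta_n(s)$. With $\eta_0=0$,

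$$\eta_j'=\eta_{j-1}+a_jq .\tag{6}$$

The function $q$ solves $\chi(\partial_s)q=0$, and by (6) it determines $\eta$. Hence every solution of this equation arises from some $\eta$. Define

$$u_s=\frac{(\eta(s)x)^{d+1}}{d+1},\qquad G(s)=\int_0^s(\eta(t)x)^d\,dt .$$

**Lemma 8.** $\mathcal Lu_s=\chi(\partial_s)(qG)$.

*Proof.* We have $T_Au_s=\partial_su_s$ and $\partial_ju_s=\eta_jG'$. Therefore, by (6),

$$\mathcal Lu_s=\sum_{j=1}^n\partial_s^{j-1}(\eta_jG')=\sum_{j=1}^n\Big[\partial_s^{j}(\eta_jG)-\partial_s^{j-1}(\eta_{j-1}G)-a_j\partial_s^{j-1}(qG)\Big].$$

The first two terms telescope to $\partial_s^n(qG)$. ∎

**Lemma 9.** *For flows, $\mathcal L:P_{d+1}\to P_d$ is onto for every $d\ge0$.*

*Proof.* Let $\Lambda$ be a linear functional on $P_d$ that vanishes on the range, and put $\gamma(s)=\Lambda G(s)$. This is a finite sum $\sum_\omega\gamma_\omega(s)e^{\omega s}$ with polynomial coefficients, and $\gamma(0)=0$. By Lemma 8,

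$$\chi(\partial_s)(q\gamma)=0 .$$

Thus every exponent of $q\gamma$ is an eigenvalue $\lambda$ of $A$, and its coefficient has degree less than the multiplicity $k_\lambda$. For a dense set of $\eta$, every eigenvalue occurs in $q$ with a coefficient of degree exactly $k_\lambda-1$. Fix such an $\eta$, and suppose $\gamma\not\equiv0$.

Order $\mathbb C$ lexicographically; this order is compatible with addition. Let $\lambda_+$ and $\omega_+$ be the largest exponents of $q$ and $\gamma$. Then $\lambda_++\omega_+$ is an exponent of $q\gamma$, so $\omega_+\le0$. In the same way, the smallest exponent of $\gamma$ is at least $0$. Hence $\gamma$ is a polynomial.

The coefficient of $e^{\lambda s}$ in $q\gamma$ now has degree $k_\lambda-1+\deg\gamma$. So $\gamma$ is a nonzero constant, contradicting $\gamma(0)=0$.

It follows that $\Lambda((\eta x)^d)=\gamma'(0)=0$ for a dense set of $\eta$, and so $\Lambda=0$. ∎

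Lemmas 7 and 9 prove Theorem 1.

## 4. Volume-preserving maps

For maps we replace $\partial_s$ by the shift $E:s\mapsto s+1$ on sequences indexed by $\mathbb Z$. The only new difficulty is that multipliers may differ by roots of unity.

**Lemma 10.** *For maps satisfying (∗), $\mathcal L:P_{d+1}\to P_d$ is onto for every $d\ge0$.*

*Proof.* Let $\eta(s)=\eta A^s$, and define $q$ and $u_s$ as before. Then $E\eta_j=\eta_{j-1}+a_jq$, and $q$ ranges over all solutions of $\chi(E)q=0$. Define $G$ by $G(0)=0$ and $G(s)-G(s-1)=(\eta(s)x)^d$. We have $T_Au_s=u_{s+1}$ and

$$\partial_ju_{s+1}=(E\eta_j)(EG-G)=E(\eta_jG)-\eta_{j-1}G-a_jqG .$$

The same telescoping gives $\mathcal Lu_{s+1}=\chi(E)(qG)$. If $\Lambda$ vanishes on the range and $\gamma=\Lambda G$, then $\chi(E)(q\gamma)=0$.

The eigenvalues generate a subgroup $\Gamma_0\times\Gamma$ of $\mathbb C^*$, where $\Gamma_0$ is the group of $m$th roots of unity for some $m$, and $\Gamma$ is free abelian. Give $\Gamma$ a total order compatible with multiplication. The sequences $q$, $\gamma$ and $q\gamma$ have unique expansions $\sum_{\omega\in\Gamma}c_\omega(s)\omega^s$, where each $c_\omega$ is a polynomial in $s$ with $m$-periodic coefficients.

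In a solution of $\chi(E)y=0$, an exponent $\omega$ can occur only if $\Gamma_0\omega$ contains eigenvalues. Let $k_\omega$ be the largest multiplicity among them. Then $\deg c_\omega<k_\omega$. Moreover, the coefficient of $s^{k_\omega-1}$ is a combination of those $\zeta^s$, $\zeta\in\Gamma_0$, for which $\zeta\omega$ has multiplicity $k_\omega$.

For $\eta$ outside finitely many hyperplanes, these leading coefficients of $q$ vanish at no $s$, so they are not zero divisors. The comparison of extreme exponents and of degrees in Lemma 9 therefore applies, and shows that $\gamma$ is $m$-periodic.

Now let $\lambda=\zeta\omega$ be the eigenvalue in (∗). The coefficients of $s^{k_\omega-1}\omega^s$ in $q$ and $q\gamma$ are both constant multiples of $\zeta^s$, and the first is nonzero. So $\gamma$ is constant. Hence $\Lambda((\eta x)^d)=\gamma(0)-\gamma(-1)=0$ for a dense set of $\eta$, and $\Lambda=0$. ∎

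Lemma 7 now gives the normal form (3). For any polynomial $p$, the map $A\circ\Sigma_p$ has Jacobian one and inverse $\Sigma_{-p}\circ A^{-1}$. This proves Theorem 2.

*Remark 1.* If (∗) fails and $n\le3$, the eigenvalues are simple and all their ratios are roots of unity. Since $\det A=1$, the matrix $A$ then has finite order. So in $\mathbb R^3$, Theorem 2 covers every Hessenberg linear part of infinite order. This includes the codimension-two point with multipliers $(1,-1,-1)$, which was identified but not treated in [DM08].

*Remark 2.* Theorem 2 fails for the quarter turn $A(x_1,x_2)=(x_2,-x_1)$. The obstruction is reversibility; compare [RC92]. Here (3) is conjugate to $(x_2,-x_1+p(x_2))$, which is reversed by exchanging the coordinates.

Let $z=x_1+ix_2$ and $H=|z|^4\operatorname{Re}z^4+\operatorname{Im}z^8$. Let $f$ be $A$ composed with the time-one map of the Hamiltonian field $X_H$, which commutes with $A$. The linear part of a formal involution reversing $f$ anticommutes with $A$, so it is a reflection $z\mapsto\alpha\bar z$. Since $f^4=\mathrm{id}+4X_H+\cdots$, this reflection must preserve $H$. The first term of $H$ forces $\alpha^4=1$, and then the second term changes sign. So $f$ is not formally conjugate to (3).

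*Remark 3.* Any matrix is similar to a sum $A_1\oplus\dots\oplus A_r$ of companion blocks. Take as coordinates the iterates under $T$ of the first variable of each block, and correct only $x_1$. The linearized Jacobian is (4), with the sum restricted to the first block. Lemmas 8–10 hold with the same proofs, where $\chi$, $q$ and (∗) refer to $A_1$, and $\Gamma_0\times\Gamma$ is generated by all eigenvalues of $A$. Thus every divergence-free field has a formal volume-preserving normal form with nonlinear terms only in the last component of each block.

## 5. Unfolding

Work with formal series in $(x,\mu)$, giving each $x_j$ degree one and each parameter degree two. Since the origin is an equilibrium or fixed point at $\mu=0$, the family is $Ax+O(2)$ in this grading. The operator $T$ commutes with multiplication by the parameters, and $T-T_A$ raises degree.

The induction in Lemma 7 therefore applies, with $\mathcal Lu=-g$ solved separately for the coefficient of each monomial in $\mu$. This also uses the case $d=0$ of Lemmas 9 and 10. The proof of Lemma 6 gives a series $p(x_1,\dots,x_{n-1};\mu)$ that is $O(2)$ in the same grading, which is the form asserted. Borel's lemma and (5) apply with parameters. This proves Theorem 3.

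## 6. Size of the normal form

We now prove Theorem 4. Apply Lemma 7 to $Nx+b$, or to $J$ composed with the time-one map of $b$, where $b\in V_d$. The transformation is $x+U+O(d+1)$ with $U\in V_d$. In degree $d$, the conjugacy equation says that $b$ plus the expression (1) lies in $S_d$. This is the first assertion.

For the count, consider flows first. Here $T_N$ is

$$\mathcal D=\sum_{j<n}x_{j+1}\partial_j .$$

It raises weight by one, so $\mathcal L$ preserves weight. Let $P_{d,w}$ be the part of $P_d$ of weight $w$, and let $\alpha_d(w)$ count its monomials that do not involve $x_n$. By Lemma 9,

$$\dim(\ker\mathcal L\cap P_{d,w})=\dim P_{d,w}-\dim P_{d-1,w}=\alpha_d(w-d).\tag{7}$$

Indeed, the difference counts monomials that do not involve $x_1$, and lowering all their indices lowers the weight by $d$.

The first $n-1$ components of $\operatorname{ad}_NU$ vanish exactly when $U=(u,\mathcal Du,\dots,\mathcal D^{n-1}u)$. In that case $\nabla\cdot U=\mathcal Lu$ and $\operatorname{ad}_NU=\hat e_n\mathcal D^nu$. Since $\operatorname{ad}_N$ preserves $V_d$,

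$$S_d\cap\operatorname{ad}_NV_d=\hat e_n\,\mathcal D^n(\ker\mathcal L\cap P_d).\tag{8}$$

The derivation $\mathcal D$ is the raising operator of an $\mathfrak{sl}(2)$ triple of linear vector fields, whose semisimple element has eigenvalue $2j-n-1$ on $x_j$. Both $P_d$ and $V_d$ are representations of this triple. We use two standard facts about finite-dimensional representations: the $k$th power of the raising operator is injective on the eigenspace with eigenvalue $e$ if $e+k\le0$, and its range contains every eigenspace with $e>0$.

Consider the elements $\hat e_np\in S_d$ with $p$ of weight $w$.

- If $w>w_*$, their eigenvalue $2w-(n-1)(d+1)$ is positive, so they all lie in $\operatorname{ad}_NV_d$.
- If $w\le w_*$, the eigenvalue on $P_{d,w-n}$ is $2(w-n)-(n-1)d\le-n$, so $\mathcal D^n$ is injective there. By (7) and (8), this weight contributes $\alpha_d(w)-\alpha_d(w-n-d)$ to the codimension.

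Summing over $w\le w_*$ gives the formula in Theorem 4. The weights that occur range from $0$ to $(n-2)d$. So the sum is direct exactly when $w_*<n+d$ and $(n-2)d\le w_*$. The first inequality is equivalent to $(n-3)d<n$, and it implies the second.

For maps, the operator (1) is $e^Y-1$ with $Y=\operatorname{ad}_{\log J}$. Since $Y$ is nilpotent, $e^Y-1$ has the same range as $Y$, as observed in [BC93, DM08]. Since $\log J$ is similar to $N$, the codimension is the same as for flows. This proves Theorem 4.

*Remark 4.* For $n>3$ the sum is direct only when $(n,d)$ is $(4,2)$, $(4,3)$ or $(5,2)$. For $n=4$ and $d=4,5,6$ the formula gives $14,19,25$, and for $n=5$ and $d=3,4$ it gives $18,31$, in agreement with Table 1 of [DM08].

## 7. Gevrey estimates

In this section and the next, $A=N$ for flows and $A=J$ for maps. For maps we keep the Jordan coordinates and redefine $Tu=u\circ f-u$. Lemma 6 holds with the same proof. From now on $\mathcal L=\sum_j\partial_j\mathcal D^{j-1}$ in both cases. Constants $C,C_1$ depend only on $n$, while $M,M_1,R,c$ may depend on the system.

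We first find a norm in which $\mathcal L$ has a bounded right inverse. Let

$$K=\{\beta e^{tN}:\ \beta=(1,0,\beta_3,\dots,\beta_n),\ |\beta_j|\le1/n!,\ |t|\le1\}\subset\mathbb C^n .$$

The map $(t,\beta_3,\dots,\beta_n)\mapsto\beta e^{tN}$ parametrizes the hyperplane $\eta_1=1$. It has a polynomial inverse, because $t=\eta_2$. So $K$ has interior in that hyperplane, and

$$\|u\|=\inf\Big\{\sum|c_i|:\ u=\sum c_i(\eta^{(i)}x)^d,\ \eta^{(i)}\in K\Big\}$$

is a norm on the complexification of $P_d$. The dual norm of a functional $\Lambda$ is $\sup_K|\Lambda((\eta x)^d)|$. Let $|u|_1$ be the sum of the absolute values of the coefficients of $u$.

**Lemma 11.** *(i) For $u\in P_d$ we have $\|x_ju\|\le C\|u\|$, $\|\partial_ju\|\le Cd\|u\|$ and $|u|_1\le C^d\|u\|$.*

*(ii) Every real $g\in P_{d,w}$ equals $\mathcal Lu$ for a real $u\in P_{d+1,w}$ with $\|u\|\le\|g\|$.*

*Proof.* (i) It suffices to take $u=(\eta x)^d$ with $\eta\in K$. The last two bounds hold because $K$ is bounded.

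For the first, let $\Lambda$ be a functional of norm one on $P_{d+1}$, and put $F(\eta)=\Lambda((\eta x)^{d+1})$. Then $\Lambda(x_ju)=\partial_{\eta_j}F/(d+1)$. In the polydisc coordinates of $K$, the polynomial $F$ has degree at most $(n-1)(d+1)$ in each variable and is bounded by one. Bernstein's inequality on discs and the chain rule give $|\partial_{\eta_j}F|\le C(d+1)$ on $K$ for $j\ge2$. Euler's identity gives the same bound for $j=1$, after enlarging $C$.

(ii) Let $\eta=\beta e^{tN}\in K$. The polynomial $q$ of §3 is $q_\beta(s+t)$, where

$$q_\beta(s)=\sum_j\beta_j\frac{s^{n-j}}{(n-j)!}.$$

Its leading term dominates for $|s|\ge1$, so the roots of $q_\beta$ lie in the unit disc. Let $s_1,\dots,s_{n-1}$ be the roots of $q$. If $s$ lies in the convex hull of $0,s_1,\dots,s_{n-1}$, then $|s+t|\le1$, and so $\eta(s)\in K$.

The divided difference of $qG$ at the $n+1$ nodes $0,0,s_1,\dots,s_{n-1}$ is

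$$\frac1{2\pi i}\oint\frac{q(s)G(s)\,ds}{s^2\prod_i(s-s_i)}=\frac{G'(0)}{(n-1)!}.$$

By the Hermite–Genocchi formula [dB05], it also equals $1/n!$ times the average of $(qG)^{(n)}(s)$, where $s$ is the convex combination of the nodes with coefficients uniformly distributed on the simplex. Writing $\langle\cdot\rangle$ for this average, Lemma 8 gives the explicit solution

$$(\eta x)^d=\mathcal L\Big(\frac1{n(d+1)}\big\langle(\eta(s)x)^{d+1}\big\rangle\Big).\tag{9}$$

The argument of $\mathcal L$ has norm at most $1/n$. By linearity, every $g\in P_d$ has a preimage of norm at most $\|g\|$.

Finally, $K$ is invariant under complex conjugation and under $\eta_j\mapsto e^{i(j-1)\phi}\eta_j$. So taking the real part and the component of weight $w$ does not increase the norm. ∎

Next give $x_j$ the *grade* $n+j$, and let $Q_k$ be the span of the monomials of grade $k$. A monomial of degree $d$ and weight $w$ has grade $(n+1)d+w$, which lies between $d$ and $2nd$. Extend the norm by adding the norms of the homogeneous parts. Lemma 11(i) gives, with $C\ge1$,

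$$\|u'u\|\le C^l|u'|_1\|u\|\le C^{2l}\|u'\|\,\|u\|\qquad(u'\in Q_l).\tag{10}$$

Let $\phi=v$ or $\phi=f-\mathrm{id}$. Write $\phi_j=\sum_{i\ge1}\phi_{ji}$ with $\phi_{ji}\in Q_{n+j+i}$. Nonlinear terms have grade at least $2n+2$, so $\phi_{j1}=(Nx)_j$. By analyticity $|\phi_{ji}|_1\le M^i$. Taylor's formula gives

$$T=\sum_{r\ge1}\frac1{r!}\sum_{j_1,\dots,j_r}\phi_{j_1}\cdots\phi_{j_r}\,\partial_{j_1}\cdots\partial_{j_r},\tag{11}$$

where only $r=1$ occurs for flows. Thus $T=\sum_{l\ge0}T_l$, where $T_l$ raises grade by $l+1$ and $T_0=\mathcal D$.

The operator $T_l$ is a sum of at most $(2n)^{l+1}$ terms $\frac1{r!}\phi_{j_1i_1}\cdots\phi_{j_ri_r}\partial_{j_1}\cdots\partial_{j_r}$ with $i_1+\dots+i_r=l+1$. By (10) and Lemma 11, for $u\in Q_k$ and a larger $M$,

$$\|T_0u\|\le nC^2k\|u\|,\qquad\|T_lu\|\le(Mk)^{l+1}\|u\|\le(Mk)^{2l}\|u\|\quad(l\ge1).\tag{12}$$

**Lemma 12.** *The equation $W(h)=1$ has a real solution $h=x_1+O(2)$, $h=\sum_{k\ge0}h_k$, with $h_k\in Q_{n+1+k}$ and $\|h_k\|\le R^k(k!)^\tau$. Here $\tau$ depends only on $n$.*

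*Proof.* Put $h_0=x_1$, so that $\|h_0\|\le1$. Expanding the determinant, the part of $W(h)=1$ of grade $k\ge1$ is

$$\mathcal Lh_k=-\sum\operatorname{sgn}(\pi)\prod_{i=1}^n\partial_{\pi(i)}T_{l_{i,1}}\cdots T_{l_{i,i-1}}h_{k_i}.\tag{13}$$

The sum is over permutations $\pi$ and nonnegative indices such that $\kappa=\sum k_i$ and $\ell=\sum l_{i,m}$ satisfy $\kappa+\ell=k$, and $k_*=\max k_i<k$. There are at most $n!(k+1)^{n^2}$ terms. Solve (13) with Lemma 11(ii). The right side has no constant term, so $h_k$ has no linear term.

All grades that occur are at most $3nk$, and the $i$th factor has grade at most $k_i+\sum_ml_{i,m}+n$. Apply (12) to each factor. Then multiply a factor with $k_i=k_*$ by the others, using (10). This bounds each term by

$$(C_1k)^{n^2}(M_1k^2)^\ell\,C_1^{\kappa-k_*}\prod_i\|h_{k_i}\| .$$

The integer $\Pi=k!/\prod_ik_i!$ satisfies

$$\Pi\ge k,\qquad \Pi\ge\frac{k!}{(k-\ell)!}\ge(k/e)^\ell,\qquad \Pi\ge\frac{\kappa!}{\prod k_i!}\ge2^{\kappa-k_*}.$$

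The first bound holds because $k_*<k$. The last follows from $\binom{a+b}{b}\ge2^b$ for $a\ge b$. Hence there is an integer $\tau=\tau(n)$ such that, for $k\ge2$,

$$n!\,(k+1)^{n^2}(C_1k)^{n^2}k^{2\ell}C_1^{\kappa-k_*}\le e^{2\ell}\,\Pi^\tau .$$

Take $R\ge\max(1,\|h_1\|,e^2M_1)$ and argue by induction on $k$. Each term of (13), multiplied by the number of terms, has norm at most

$$(e^2M_1)^\ell R^{k-\ell}\,\Pi^\tau\prod_i(k_i!)^\tau\le R^k(k!)^\tau .\qquad∎$$

*Proof of Theorem 5(a).* We truncate at an optimal degree, as in [IL05]. The terms of degree $d$ in $h$ come from the $h_k$ with $k\le2nd$. So, with $\sigma=2n\tau$ and a larger $R$, their coefficients have absolute sum at most $R^d(d!)^\sigma$.

Let $h^{[k]}$ be the Taylor polynomial of $h$ of degree $k\ge2$. Since $d!\le2k^{d-2}$ for $2\le d\le k$, we have

$$|h^{[k]}-x_1|\le2^{\sigma+1}R^2|x|^2$$

on the complex polydisc of radius $1/(2Rk^\sigma)$.

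Form the transformation of Lemma 6 from $h^{[k]}$, and correct it by (5). The result is analytic, preserves volume, and agrees with the formal transformation through degree $k$. It is built from $h^{[k]}$ and the system by a fixed number of differentiations, integrations, compositions and inversions. Cauchy's estimates and the inverse function theorem therefore give constants $c$ and $M$, independent of $k$, with the following property. On the polydisc of radius $\rho_k=ck^{-\sigma}$, the transformation and the transformed system are holomorphic and differ from their linear parts by at most $M|x|^2$.

Their terms of degree $d\ge2$ are thus at most $M\rho_k^2(|x|/\rho_k)^d$. The case $d=k$ gives the Gevrey bounds. Summing over $d>k$ bounds the remainder by $M\rho_k^22^{-k}$ on $|x|\le\rho_k/2$. Choosing the largest $k$ with $\rho_k\ge2r$ completes the proof. ∎

## 8. Divergence for maps

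The normalization is not unique, since $\mathcal L$ has a kernel. By (7), however, this kernel contains nothing whose weight is less than its degree. We show that coefficients of sufficiently low weight are the same for all normalizations, and then make these coefficients large.

Fix $0<\theta<1$ and give $x_j$ the *order* $j-1-\theta$. The order of a vector monomial $x^m\hat e_j$ is that of $x^m$ minus that of $x_j$. The field $Nx$ has order one.

**Lemma 13.** *Let $f=Jx+O(2)$, and suppose its nonlinear terms of degree at most $d$ have order greater than one. If $h=x_1+O(2)$ and $W(h)=1$, then the nonlinear terms of $h$ of degree at most $d$ have order greater than $-\theta$.*

*Proof.* Define the *excess* of a monomial of $h$ to be its order plus $\theta$. Define the excess of a term of (11) to be the amount by which it raises order, minus one. The order of a term in the expansion of $W(h)$ is then the sum of the excesses of its ingredients. Both $x_1$ and $\mathcal D$ have excess zero. All other terms of $T$ built from the $d$-jet of $f$ have positive excess.

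Suppose that $e\le d$ is the first degree in which the claim fails. Let $u\ne0$ be the part of $h$ of degree $e$ with the smallest excess $\delta\le0$.

A term of $W(h)$ of degree $e-1$ contains at most one ingredient from the degree-$e$ part of $h$. If it contains none, its order is positive. If it contains one, its order is at least $\delta$, with equality only if it is built from $u$, $x_1$ and $\mathcal D$. So the part of $W(h)$ of degree $e-1$ and order $\delta$ is $\mathcal Lu$, which must vanish. But $u$ has weight $\theta(e-1)+\delta<e$, contradicting (7). ∎

*Proof of Theorem 5(b).* Choose increasing even integers $b_k\ge18\,k^{3^k+1}$, $k\ge1$, and put

$$d_k=3^kb_k+1,\qquad H_k=x_1^{d_k-b_k}x_2^{b_k+1},\qquad Z_k=(\partial_2H_k,-\partial_1H_k,0,\dots,0)^T\in V_{d_k}.$$

With $Y=\operatorname{ad}_{\log J}$, the field $X=\sum_kYZ_k$ is divergence free. It converges on the unit polydisc, because its coefficients grow polynomially in $d_k$. Let $f=J\circ\exp X$, where $\exp$ denotes the time-one map. By Lemma 6 it suffices to show that every solution $h=x_1+O(2)$ of $W(h)=1$ diverges.

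Fix $k$, write $b=b_k$ and $d=d_k$, and take $\theta=2\cdot3^{-k}$. For $i<k$, the field $Z_i$ has order $b_i-\theta(d_i-1)>0$, and $Y$ raises order by at least one. By the Lie series, all nonlinear terms of $f_0=J\circ\exp\sum_{i<k}YZ_i$ have order greater than one. Moreover,

$$f=f_0+J\,YZ_k+O(d+1).$$

In terms of the Bernoulli numbers $B_j$, define

$$U=\frac{Y}{e^Y-1}Z_k=\sum_j\frac{B_j}{j!}Y^jZ_k\in V_d,\qquad\varphi=\exp U .$$

The sum is finite, and $(e^Y-1)U=YZ_k$. By (1), $\varphi^{-1}\circ f\circ\varphi=f_0+O(d+1)$.

Since $\varphi$ preserves volume, $h\circ\varphi=h+U_1+O(d+1)$ solves $W=1$ for the conjugated map. The monomial $x_1^{d-2b}x_2^{2b}$ has order exactly $-\theta$, so by Lemma 13 it does not occur in $h\circ\varphi$. Its coefficients in $h$ and $U_1$ are therefore opposite.

To compute this coefficient, restrict to the plane $x_3=\dots=x_n=0$. Both $Z_k$ and $(\log J)x$ are tangent to it, and the latter restricts to $x_2\partial_1$. So $U$ restricts to the Hamiltonian field of

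$$\sum_j\frac{B_j}{j!}(x_2\partial_1)^jH_k=\sum_jB_j\binom{d-b}{j}x_1^{d-b-j}x_2^{b+1+j}.$$

The coefficient in question is $(2b+1)\binom{d-b}{b}B_b$. Since $b$ is even,

$$|B_b|\ge\frac{b!}{(2\pi)^b}\ge(b/18)^b\ge k^{d}.$$

Thus, for every $k$, the series $h$ has a coefficient of degree $d_k$ with modulus at least $k^{d_k}$. Hence $h$ diverges. ∎

## 9. Conclusion

The normal form of Dullin and Meiss is special neither to three dimensions nor to nilpotent linear parts. It follows from the solvability of one scalar equation, $W(h)=1$, whose linearization is onto by Lemmas 9 and 10 and is solved explicitly by (9) in the nilpotent case. What is special to $n\le3$ is the absence of redundant terms in every degree.

Several questions remain. We have not decided whether a convergent normalization always exists for analytic vector fields. The construction of §8 does not apply to them, since it relies on the poles of $Y/(e^Y-1)$. We also do not know the optimal Gevrey order, or the exact condition on the multipliers that should replace (∗).
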